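# A short proof of the Mohanty–Ray theorem on commuting Ritt operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohanty and Ray characterised the commuting tuples of Ritt operators on $L^p$ that have a bounded joint $H^\infty$ calculus. We prove their theorem, including the single-operator case, from one Cauchy formula, Khintchine's inequality and the scalar Marcinkiewicz multiplier theorem. The dilation is given explicitly by rotations of an infinite torus. The construction also removes the cotype hypotheses from the known dilation theorem on Bochner spaces.

## 1. Introduction

### Definitions

For $0<\beta<\pi/2$, the Stolz domain $B_\beta$ is the interior of the convex hull of $1$ and the disc $D(0,\sin\beta)$. Put $\Sigma_\theta=\{w\ne0:|\arg w|<\theta\}$ and $R(\mu,T)=(\mu-T)^{-1}$.

An operator $T$ on a complex Banach space $X$ is *Ritt* of type $\alpha<\pi/2$ if $\sigma(T)\subset\overline{B_\alpha}$ and the set
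$$\{(1-\mu)R(\mu,T):\mu\notin\overline{B_\beta}\}$$
is bounded for every $\beta\in(\alpha,\pi/2)$. It is *$R$-Ritt* if, for some such $\alpha$, these sets are $R$-bounded (see §3).

Let $\mathbf T=(T_1,\dots,T_n)$ be commuting Ritt operators of type $\alpha<\beta$, and put $A_i=I-T_i$. The space $H_0^\infty(B_\beta^n)$ consists of the holomorphic $\varphi$ with $|\varphi(z)|\le C\prod_i|1-z_i|^c$ for some $C,c>0$. For such $\varphi$ and $\alpha<\nu<\beta$,
$$\varphi(\mathbf T)=\frac1{(2\pi \mathrm i)^n}\int_{(\partial B_\nu)^n}\varphi(z)\prod_iR(z_i,T_i)\,dz .\tag{1.1}$$
The $H^\infty(B_\beta^n)$ calculus is *bounded* if $\|\varphi(\mathbf T)\|\lesssim\|\varphi\|_\infty$.

The $H^\infty(\Sigma_\theta^n)$ calculus of $(A_1,\dots,A_n)$ is defined in the same way, with contours $\partial\Sigma_\nu$ and the decay condition $|f(w)|\le C\prod_i\min(|w_i|,|w_i|^{-1})^c$. Enlarging an angle preserves boundedness, so we lose nothing by using the same angle for all $i$.

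Let $\mathbf S=(S_1,\dots,S_n)$ be the shifts $(S_ia)_k=a_{k-e_i}$ on $\ell^p(\mathbb Z^n)$.

**Theorem A** (Mohanty–Ray [MR]). *Let $1<p<\infty$ and let $\mathbf T$ be a commuting $n$-tuple of Ritt operators on $X=L^p(\Omega)$. The following are equivalent.*

1. *For some $\beta<\pi/2$, every subtuple of $\mathbf T$ has a bounded $H^\infty(B_\beta^d)$ calculus, where $d$ is its length.*
2. *Each $T_i$ is $R$-Ritt, and there are commuting surjective isometries $U_1,\dots,U_n$ of an $L^p$-space and bounded maps $J,Q$ such that $\mathbf T^m=Q\mathbf U^mJ$ for all $m\in\mathbb N_0^n$.*
3. *Each $T_i$ is $R$-Ritt, and there is a constant $C$ such that, for all $N$ and all $N\times N$ matrices $P$ of polynomials,*
$$\|P(\mathbf T)\|_{B(\ell_N^p(X))}\le C\|P(\mathbf S)\|_{B(\ell^p_N(\ell^p(\mathbb Z^n)))}.$$
4. *Each $T_i$ is $R$-Ritt, and such an inequality holds for $N=1$.*
5. *Each $T_i$ is $R$-Ritt, and each $A_i$ has a bounded $H^\infty(\Sigma_{\theta_i})$ calculus for some $\theta_i\in(0,\pi)$.*

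### Known proofs

The case $n=1$ comes from work of Le Merdy [L], Arhancet–Le Merdy [AL] and Arhancet–Fackler–Le Merdy [AFL]. Even granting it, two substantial implications remain.

For (5)⇒(1), [MR] combines the joint sectorial calculus of Franks and McIntosh [FM] with a multivariable transfer principle from sectors to Stolz domains. The transfer principle requires a system of correction terms and a case analysis of their decay. Arrigoni and Le Merdy [ArL] replace it by a Franks–McIntosh decomposition of holomorphic functions on products of Stolz domains.

For (1)⇒(2), both papers combine the single-operator dilations of [AFL]. These rest on estimates for the square functions built from $T^k(I-T)^{1/2}$ and their adjoints, which in turn are derived from the Franks–McIntosh decomposition.

The recent extensions to Ritt$_E$ operators [MPR, LR] use the same tools.

### What is new

Our proof uses no transfer principle, no Franks–McIntosh decomposition and no joint sectorial calculus. It assumes neither the square function theorems nor the case $n=1$. Both the joint calculus and the dilation are read off from a single Cauchy formula (§2).

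The dilation construction proves the following stronger statement.

**Theorem B.** *Let $T_1,\dots,T_n$ be commuting Ritt operators on a Banach space $X$, each with a bounded $H^\infty(B_\beta)$ calculus. Suppose that*
$$X=\ker A_i\oplus\overline{\operatorname{ran}A_i}\qquad(1\le i\le n),\tag{1.2}$$
*which is automatic if $X$ is reflexive. Let $1\le p<\infty$. Then there are commuting invertible measure-preserving maps $\tau_i$ of a probability space $\Omega'$, and bounded maps $J:X\to L^p(\Omega';X)$ and $Q:L^p(\Omega';X)\to X$, such that*
$$\mathbf T^m=Q\mathbf U^mJ\quad(m\in\mathbb N_0^n),\qquad\text{where } U_if=f\circ\tau_i .$$

The corresponding theorems in [AFL, Theorem 4.1], [MR] and [MPR] assume that $X$ is reflexive and that both $X$ and $X^*$ have finite cotype.

The method of §§2–3 is adapted from the treatment of sectorial operators by Kalton and Weis [KW, Theorem 3.3 and §4]. They insert a fractional power in the Cauchy kernel, sample it along geometric sequences, and factor it. Here this is done on the Stolz boundary, in all variables at once. Building $J$ and $Q$ from the two halves of a reproducing formula is an idea used in [FW, AFL]. To my knowledge, the dilation by rotations in §4 is new, as is Theorem B in this generality. The arguments for (2)⇒(3) and (4)⇒(5) are the known ones of [CW] and [AL], included for completeness.

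### Tools

We use three classical theorems.

* **Khintchine's inequality.** For vectors $v_k$ in a Hilbert space and independent random signs $\varepsilon_k$, we have $\mathbb E\|\sum\varepsilon_kv_k\|^p\asymp_p(\sum\|v_k\|^2)^{p/2}$.
* **The mean ergodic theorem.** A power bounded operator on a reflexive space satisfies (1.2).
* **Marcinkiewicz's theorem** [EG, Chapter 8]. For $1<p<\infty$, a $2\pi$-periodic $C^1$ function $g$ is a Fourier multiplier of $\ell^p(\mathbb Z)$ of norm at most $C_p\sup_{|t|\le\pi}(|g(t)|+|tg'(t)|)$.

We also use the elementary rules of the calculus (1.1), which follow from the theorems of Cauchy and Fubini. The calculus is multiplicative, is compatible with rational functions, and sends $\prod_i\varphi_i(z_i)$ to $\prod_i\varphi_i(T_i)$. In one variable, $\varphi(T)$ vanishes on $\ker(I-T)$ and commutes with every operator commuting with $T$. Finally, if $f\in H_0^\infty(\Sigma_\theta^n)$ with $\theta\ge\beta$, then $f(A_1,\dots,A_n)=\varphi(\mathbf T)$ for $\varphi(z)=f(1-z_1,\dots,1-z_n)$.

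## 2. A Cauchy formula

Fix $\alpha<\beta<\gamma<\delta<\pi/2$, with every $T_i$ of type $\alpha$. We have
$$|\mu-z|\gtrsim|1-\mu|+|1-z|\qquad(z\in B_\beta,\ \mu\notin B_\gamma).\tag{2.1}$$
When both points are near $1$, this holds because the angle between $1-z$ and $1-\mu$ is at least $\gamma-\beta$. It is clear for large $\mu$. Elsewhere it follows by compactness, since $\overline{B_\beta}\setminus\{1\}\subset B_\gamma$.

Parametrise $\partial B_\gamma\setminus\{1\}$ counterclockwise by a $C^1$ map $\lambda:\mathbb R\to\mathbb C$ with speed $|\lambda'(s)|=|1-\lambda(s)|$. The two ends of this curve are straight segments ending at $1$, so $|1-\lambda(s)|\asymp e^{-|s|}$. Using principal square roots, define
$$K_s(z)=\frac{\lambda'(s)}{2\pi \mathrm i}\,\frac{(1-z)^{1/2}}{(1-\lambda(s))^{1/2}}\,\frac1{\lambda(s)-z}.$$

Let $\rho(t)=\min(t,1/t)^{1/4}$. With $a=|1-z|$ and $b=|1-\lambda(s)|$, (2.1) gives $|K_s(z)|\lesssim\sqrt{ab}/(a+b)$. Hence
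$$|K_s(z)|\lesssim\rho\big(e^{|s|}|1-z|\big)^2\qquad(s\in\mathbb R,\ z\in B_\beta).\tag{2.2}$$
Summing geometric series, separately for $s+k\ge0$ and $s+k<0$, gives
$$\sup_{s\in\mathbb R,\ t>0}\ \sum_{k\in\mathbb Z}\rho\big(e^{|s+k|}t\big)<\infty.\tag{2.3}$$

For $s\in\mathbb R^n$ write $\lambda(s)=(\lambda(s_1),\dots,\lambda(s_n))$.

**Lemma 1.** *On any Banach space, $\sup_s\|K_s(T_i)\|<\infty$, and*
$$\varphi(\mathbf T)=\int_{\mathbb R^n}\varphi(\lambda(s))\prod_iK_{s_i}(T_i)\,ds\qquad(\varphi\in H_0^\infty(B_\delta^n)),\tag{2.4}$$
$$T_i^mx=\int_{\mathbb R}\lambda(s)^mK_s(T_i)x\,ds\qquad(m\ge0,\ x\in\operatorname{ran}A_i).\tag{2.5}$$
*Both integrals converge absolutely.*

*Proof.* Let $g$ be bounded and holomorphic on $B_\delta$. Cauchy's formula on $\partial B_\gamma$ applies to $g(z)(1-z)^{-1/2}$, because an arc of radius $r$ around $1$ contributes only $O(r^{1/2})$. It gives
$$g(z)=\int_{\mathbb R}g(\lambda(s))K_s(z)\,ds\qquad(z\in B_\beta).\tag{2.6}$$

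Fix $\nu\in(\alpha,\beta)$. By (2.2) and the Ritt condition, uniformly in $s$,
$$\int_{\partial B_\nu}|K_s(z)|\,\|R(z,T_i)\|\,|dz|\lesssim1+\int_0^\infty\rho(t)^2\,\frac{dt}t<\infty .$$
This bounds $\|K_s(T_i)\|$. To obtain (2.4), apply (2.6) in each variable of $\varphi$ and substitute in (1.1). Fubini's theorem applies by the last estimate, since $\varphi(\lambda(s))$ decays exponentially.

To obtain (2.5), take $g(z)=z^m$, multiply (2.6) by $1-z$, and substitute in (1.1) for the single operator $T_i$. Fubini's theorem applies because the integrand is $O(e^{-|s|/2}|1-z|^{-1/2})$. ∎

Call a family of operators $(u_s)_{s\in\mathbb R}$ *unconditional* if
$$\sup\Big\{\Big\|\sum_{|k|\le N}a_ku_{s+k}\Big\|:\ s\in\mathbb R,\ N\ge0,\ |a_k|\le1\Big\}<\infty .$$

The function $K_s(z)$ has no zeros on the simply connected set $\mathbb R\times B_\beta$. It therefore has a continuous square root $h_s(z)$, holomorphic in $z$, and $|h_s(z)|\lesssim\rho(e^{|s|}|1-z|)$. In particular $h_s\in H_0^\infty(B_\beta)$, and $s\mapsto h_s(T_i)$ is norm continuous by dominated convergence.

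By (2.3), the functions $\sum_{|k|\le N} a_kh_{s+k}$ are uniformly bounded on $B_\beta$. So *if $T_i$ has a bounded $H^\infty(B_\beta)$ calculus*, then
$$K_s(T_i)=h_s(T_i)^2\quad\text{and}\quad(h_s(T_i))_s\text{ is unconditional.}\tag{2.7}$$

## 3. The estimate on $L^p$

For a finite family $(x_j)$ in $L^p$, put $[x_j]_p=\|(\sum_j|x_j|^2)^{1/2}\|_p$. When there are several indices, the sum runs over all of them.

A set $\mathcal R\subset B(L^p)$ is *$R$-bounded* if $[r_jx_j]_p\lesssim[x_j]_p$ for all finite families $r_j\in\mathcal R$ and $x_j\in L^p$. By Khintchine's inequality this is equivalent to the usual definition with random signs, and a single operator $u$ satisfies $[ux_j]_p\le C_p\|u\|[x_j]_p$. Sums, products and bounded scalar multiples of $R$-bounded sets are clearly $R$-bounded.

**Lemma 2.** *Let $X=L^p(\Omega)$ with $1<p<\infty$. Suppose that for each $i$*
$$K_s(T_i)=u^i_s\,r^i_s\,u^i_s\qquad(s\in\mathbb R),$$
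*where $(u_s^i)_s$ is unconditional, $\{r_s^i:s\in\mathbb R\}$ is $R$-bounded, and factors belonging to different $i$ commute. Then the set*
$$\{\varphi(\mathbf T):\varphi\in H_0^\infty(B_\delta^n),\ \|\varphi\|_\infty\le1\}$$
*is $R$-bounded, and in particular bounded.*

*Proof.* Let $(u_s)$ be any unconditional family and let $k$ range over $|k|\le N$. Khintchine's inequality in $\ell^2$, applied at each point of $\Omega$, gives
$$[u_{s+k}x_j]_p^p\lesssim\mathbb E\Big[\Big(\sum_k\varepsilon_ku_{s+k}\Big)x_j\Big]_p^p\lesssim[x_j]_p^p ,\tag{3.1}$$
uniformly in $s$ and $N$. The adjoint family is also unconditional, so it satisfies the same estimate on $L^{p'}$.

For $s\in\mathbb R^n$ put $u_s=\prod_iu^i_{s_i}$ and $r_s=\prod_ir^i_{s_i}$, and let $k$ now range over $\{-N,\dots,N\}^n$. Take finitely many $x_j\in L^p$, $y_j\in L^{p'}$ and $\varphi_j\in H_0^\infty(B_\delta^n)$ with $\|\varphi_j\|_\infty\le1$. Then
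$$\Big|\sum_{j,k}\varphi_j(\lambda(s+k))\Big\langle\prod_iK_{s_i+k_i}(T_i)x_j,\,y_j\Big\rangle\Big|
\le[r_{s+k}u_{s+k}x_j]_p\,[u_{s+k}^*y_j]_{p'}\lesssim[x_j]_p\,[y_j]_{p'} .$$
The first step uses Cauchy–Schwarz and Hölder. The second uses the $R$-boundedness of $\{r_s\}$, and then (3.1) $n$ times in each factor.

Integrate over $s\in[0,1)^n$ and let $N\to\infty$. By (2.4),
$$\Big|\sum_j\langle\varphi_j(\mathbf T)x_j,y_j\rangle\Big|\lesssim[x_j]_p[y_j]_{p'}.$$
By duality, $[\varphi_j(\mathbf T)x_j]_p\lesssim[x_j]_p$. ∎

## 4. The dilation: proof of Theorem B

Applying the calculus to $z^m-1$ shows that each $T_i$ is power bounded. So (1.2) does hold when $X$ is reflexive.

**The rotation.** Let $\Xi=[0,1]\times\mathbb T\times\mathbb T^{\mathbb Z}$, with the product of Lebesgue measure and the normalised Haar measures. Write its points as $\xi=(s,\zeta,\omega)$. For $t\in\mathbb R$ we have $|\lambda(t)|<1$, so the Möbius map
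$$b_t(\zeta)=\frac{\zeta+\lambda(t)}{1+\overline{\lambda(t)}\,\zeta}$$
preserves $\mathbb T$. By the mean value property,
$$\int_{\mathbb T}b_t(\zeta)^m\,d\zeta=\lambda(t)^m\qquad(m\ge0),\tag{4.1}$$
where $d\zeta$ is Haar measure. Define
$$\tau(s,\zeta,\omega)=\big(s,\ \zeta,\ (b_{s+k}(\zeta)\,\omega_k)_{k\in\mathbb Z}\big).$$
For fixed $(s,\zeta)$ this is a rotation of $\mathbb T^{\mathbb Z}$. Thus $\tau$ is a measure-preserving homeomorphism of $\Xi$.

**One operator.** Let $T$ be one of the $T_i$, let $A=I-T$, and let $E$ be the projection onto $\ker A$ given by (1.2). Define
$$F(\xi)x=Ex+\sum_{k\in\mathbb Z}\omega_k\,h_{s+k}(T)x,\qquad G(\xi)x=Ex+\sum_{k\in\mathbb Z}\overline{\omega_k}\,h_{s+k}(T)x .$$

For $x\in\ker A$, all terms of both series vanish. For $x\in\operatorname{ran}A$, the series converge absolutely and uniformly in $\xi$, because
$$\|h_t(T)A\|\lesssim\sup_{z\in B_\beta}|h_t(z)(1-z)|\lesssim e^{-|t|/4}.$$
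By (2.7), the partial sums are uniformly bounded operators. By (1.2), the series therefore converge uniformly in $\xi$ for every $x\in X$. So $F$ and $G$ are bounded and strongly continuous on $\Xi$.

We claim that
$$\int_\Xi G(\xi)F(\tau^m\xi)x\,d\xi=T^mx\qquad(m\ge0,\ x\in X).\tag{4.2}$$
For $x\in\ker A$, both sides equal $x$. For $x\in\operatorname{ran}A$,
$$F(\tau^m\xi)x=\sum_kb_{s+k}(\zeta)^m\,\omega_k\,h_{s+k}(T)x.$$
The functions $\omega_k$ are orthonormal with mean zero, so $\int\omega_kG(\xi)y\,d\omega=h_{s+k}(T)y$ for every $y\in X$. Integrating first in $\omega$, and then using (4.1) and (2.5), we find that the left side of (4.2) equals
$$\int_0^1\!\!\int_{\mathbb T}\sum_kb_{s+k}(\zeta)^mK_{s+k}(T)x\,d\zeta\,ds=\int_{\mathbb R}\lambda(t)^mK_t(T)x\,dt=T^mx .$$
By density, (4.2) follows.

**Several operators.** Let $F_i,G_i$ be the functions associated with $T_i$. Any operator commuting with $T_i$ preserves both summands in (1.2), so it commutes with the projection and with all values of $F_i$ and $G_i$. Hence the values belonging to different indices $i$ commute.

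Take $\Omega'=\Xi^n$, let $\tau_i$ act as $\tau$ on the $i$-th coordinate, and put
$$(Jx)(\xi_1,\dots,\xi_n)=F_1(\xi_1)\cdots F_n(\xi_n)x,\qquad Qf=\int_{\Xi^n}G_1(\xi_1)\cdots G_n(\xi_n)f(\xi)\,d\xi .$$
These maps are bounded because the $F_i$ and $G_i$ are bounded. By Fubini's theorem and (4.2),
$$Q\mathbf U^mJx=\int_{\Xi^n}\prod_iG_i(\xi_i)F_i(\tau^{m_i}\xi_i)\,x\,d\xi=\mathbf T^mx.\qquad∎$$

## 5. Proof of Theorem A

**(1)⇒(2).** Each $T_i$ has a bounded $H^\infty(B_\beta)$ calculus. Theorem B gives the dilation on $L^p(\Xi^n;L^p(\Omega))$, which is an $L^p$-space.

By (2.7), Lemma 2 applies to the single operator $T_i$, with $u_s=h_s(T_i)$ and $r_s=I$. Let $\delta<\delta'<\pi/2$. For $\mu\notin\overline{B_{\delta'}}$, the functions $\varphi_\mu(z)=(1-z)/(\mu-z)$ belong to $H_0^\infty(B_\delta)$. They are uniformly bounded, by (2.1) for the angles $\delta<\delta'$. So the operators $(1-\mu)R(\mu,T_i)=\varphi_\mu(T_i)-I$ form an $R$-bounded set, and $T_i$ is $R$-Ritt.

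**(2)⇒(3).** It suffices to show $\|P(\mathbf U)\|\le\|P(\mathbf S)\|$. Let the entries of $P$ have degree at most $d$, and let $f\in\ell_N^p(L^p)$. Put $a_k=\mathbf U^{-k}f$ for $k\in\{-d,\dots,L\}^n$, and $a_k=0$ otherwise. Then $(P(\mathbf S)a)_k=\mathbf U^{-k}P(\mathbf U)f$ for $k\in\{0,\dots,L\}^n$.

Apply the norm bound for $P(\mathbf S)$ at each point of the underlying measure space and integrate. Since the $U_i$ are isometries, this gives
$$(L+1)^n\|P(\mathbf U)f\|^p\le\|P(\mathbf S)\|^p\,(L+d+1)^n\|f\|^p .$$
Let $L\to\infty$.

**(3)⇒(4)** is trivial.

**(4)⇒(5).** Fix $T=T_i$ and $A=A_i$, and let $S$ be the shift on $\ell^p(\mathbb Z)$. By (4), $\|g(T)\|\lesssim\|g(S)\|$ for polynomials $g$ in one variable. By Taylor expansion, the same holds for every $g$ holomorphic near the closed unit disc.

Let $f\in H_0^\infty(\Sigma_{3\pi/4})$ and $\eta>0$, and take $g(z)=f(1+\eta-z)$. Cauchy's estimate gives $|wf'(w)|\lesssim\|f\|_\infty$ for $\operatorname{Re}w>0$. Also $|1+\eta-e^{\mathrm it}|\ge2|t|/\pi$ for $|t|\le\pi$. Marcinkiewicz's theorem, applied to $t\mapsto g(e^{\mathrm it})$, therefore gives $\|g(T)\|\lesssim\|f\|_\infty$, uniformly in $\eta$.

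As $\eta\to0$,
$$g(T)=\frac1{2\pi \mathrm i}\int_{\partial\Sigma_{\pi/2}}f(w)R(w-\eta,A)\,dw\longrightarrow f(A)$$
by dominated convergence, since $\|R(w-\eta,A)\|\lesssim1/|w|$ on the imaginary axis. Thus $\|f(A)\|\lesssim\|f\|_\infty$.

**(5)⇒(1).** Choose $\alpha$ so that every $T_i$ is $R$-Ritt of type $\alpha$, and choose $\beta,\gamma,\delta$ as in §2. Choose $\theta\in(\pi/2,\pi)$ larger than all the $\theta_i$.

The function $\psi(w)=w^{1/4}(1+w)^{-1/2}$ satisfies $|\psi(w)|\lesssim\rho(|w|)$ on $\Sigma_\theta$. By (2.3) and the bounded calculus of $A_i$, the family $u_s^i=\psi(e^{|s|}A_i)$ is unconditional.

Write $t=e^{-|s|}$. Since $\psi\big((1-z)/t\big)^2=t^{1/2}(1-z)^{1/2}/(t+1-z)$, we have
$$K_s(z)=\psi\Big(\frac{1-z}t\Big)^2\,c_s\Big(1+\frac{t+1-\lambda(s)}{\lambda(s)-z}\Big),\qquad c_s=\frac{\lambda'(s)}{2\pi \mathrm i\,t^{1/2}(1-\lambda(s))^{1/2}} .$$
Hence $K_s(T_i)=u_s^ir_s^iu_s^i$, where
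$$r_s^i=c_s\big(I+(t+1-\lambda(s))R(\lambda(s),T_i)\big).$$
Because $t\asymp|1-\lambda(s)|=|\lambda'(s)|$, we have $|c_s|\lesssim1$ and $|t+1-\lambda(s)|\lesssim|1-\lambda(s)|$. As $\lambda(s)\notin\overline{B_\beta}$, the $R$-Ritt condition shows that $\{r_s^i:s\in\mathbb R\}$ is $R$-bounded. Lemma 2, applied to each subtuple, gives (1) with the angle $\delta$. ∎

## 6. Two by-products

The transfer principle and the joint similarity theorem of [MR] were not needed above. Both now follow quickly.

**Corollary C** (transfer principle). *Let $\mathbf T$ be commuting Ritt operators on any Banach space. All subtuples of $\mathbf T$ have a bounded calculus on Stolz domains of some angle if and only if all subtuples of $(A_1,\dots,A_n)$ have a bounded calculus on sectors of some angle less than $\pi/2$.*

*Proof.* The forward implication follows from $1-B_\beta\subset\Sigma_\beta$.

For the converse, we may assume that the sectors have angle $\beta>\alpha$. Choose $L$ so that $1-\lambda(s)\in\partial\Sigma_\gamma$ for $|s|>L$. For these $s$, the proof of (2.2) gives $|K_s(1-w)|\lesssim\rho(e^{|s|}|w|)^2$ on all of $\Sigma_\beta$.

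Truncate (2.4) to $[-N,N]^n$ and split the integral according to the set $D=\{i:|s_i|>L\}$. Fix the variables $s_i\in[-L,L]$ for $i\notin D$. The integral over the other variables is $f((A_i)_{i\in D})\prod_{i\notin D}K_{s_i}(T_i)$, where
$$f(w)=\int_{\{L<|s_i|\le N,\ i\in D\}}\varphi(\lambda(s))\prod_{i\in D}K_{s_i}(1-w_i)\,ds_i .$$
This function belongs to $H_0^\infty(\Sigma_\beta^D)$, or is a constant if $D$ is empty. Integrating (2.3) over $s\in[0,1]$ and using $\rho^2\le\rho$ shows that $\|f\|_\infty\lesssim\|\varphi\|_\infty$, uniformly in $N$. So each piece has norm $\lesssim\|\varphi\|_\infty$. Let $N\to\infty$. ∎

**Corollary D** (joint similarity). *For commuting Ritt operators on a Hilbert space $H$, the following are equivalent: (a) each $T_i$ is similar to a contraction; (b) condition (1) of Theorem A holds; (c) the $T_i$ are jointly similar to contractions.*

*Proof.* Assume (a). Bounded subsets of $B(H)$ are $R$-bounded, so by von Neumann's inequality each single $T_i$ satisfies (4) with $p=2$. Hence the tuple satisfies (5), which gives (b).

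Assume (b) and apply Theorem B with $p=2$. Let $Y$ be the closed span of the vectors $\mathbf U^mJx$, for $m\in\mathbb N_0^n$ and $x\in H$. Then $Q$ maps $Y$ onto $H$, and $QU_i=T_iQ$ on $Y$. So $x\mapsto\inf\{\|y\|:y\in Y,\ Qy=x\}$ is an equivalent Hilbert norm in which every $T_i$ is a contraction. This gives (c), and (c)⇒(a) is trivial. ∎

## References

[AFL] C. Arhancet, S. Fackler, C. Le Merdy, *Isometric dilations and $H^\infty$ calculus for bounded analytic semigroups and Ritt operators*, Trans. Amer. Math. Soc. 369 (2017), 6899–6933.

[AL] C. Arhancet, C. Le Merdy, *Dilation of Ritt operators on $L^p$-spaces*, Israel J. Math. 201 (2014), 373–414.

[ArL] O. Arrigoni, C. Le Merdy, *$H^\infty$-functional calculus for commuting families of Ritt operators and sectorial operators*, arXiv:1907.03991.

[CW] R. Coifman, G. Weiss, *Transference Methods in Analysis*, CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.

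[EG] R. E. Edwards, G. I. Gaudry, *Littlewood–Paley and Multiplier Theory*, Springer, 1977.

[FM] E. Franks, A. McIntosh, *Discrete quadratic estimates and holomorphic functional calculi in Banach spaces*, Bull. Austral. Math. Soc. 58 (1998), 271–290.

[FW] A. M. Fröhlich, L. Weis, *$H^\infty$ calculus and dilations*, Bull. Soc. Math. France 134 (2006), 487–508.

[KW] N. J. Kalton, L. Weis, *The $H^\infty$-calculus and sums of closed operators*, Math. Ann. 321 (2001), 319–345.

[L] C. Le Merdy, *$H^\infty$ functional calculus and square function estimates for Ritt operators*, Rev. Mat. Iberoam. 30 (2014), 1149–1190.

[LR] C. Le Merdy, M. N. Reshmi, *Connecting $H^\infty$-functional calculus and isometric dilations for commuting families of Ritt$_E$ operators*, arXiv:2606.28214.

[MPR] S. Mondal, S. Palai, S. K. Ray, *$H^\infty$ functional calculus for a commuting pair of Ritt$_E$ operators*, arXiv:2505.05788.

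[MR] P. Mohanty, S. K. Ray, *On joint functional calculus for Ritt operators*, arXiv:1712.05530.
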